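\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\FF{{\mathbb F}}
\newcommand\GG{{\mathbb G}}
\newcommand\TT{{\mathbb T}}
\newcommand\EE{{\mathbb E}}
\newcommand\CI{{\mathbb C}_\infty}
\newcommand{\mot}{\mathsf{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\hde}[1]{\partial_t^{(#1)}}
\newcommand{\betr}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

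\title{Periods of $t$-modules as Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maurischat proved that the coordinates of a basis of periods of a uniformizable abelian
$t$-module occur in the value at $t=\theta$ of the inverse of a prolonged rigid analytic
trivialization. We give a short, self-contained proof. One division with remainder attaches
a period to each column of the inverse trivialization, and the estimate
$\exp(x)=x+O(\norm{x}^q)$ exhibits its coordinates as Taylor coefficients.
No meromorphic continuation, residues or dual $t$-motives are needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The periods of $t$-modules, beginning with the Carlitz period $\tilde\pi$, are basic
quantities of transcendence theory over function fields. The main way to prove their
algebraic independence is to write them as values of solutions of Frobenius difference
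equations, and to apply the criterion of Anderson, Brownawell and Papanikolas \cite{ABP}.

To describe the equations in question, let $K$ be a finite extension of $\FF_q(\theta)$,
with an absolute value such that $\betr{\theta}=q$. Let $K_\infty$ be its completion,
$\CI$ the completed algebraic closure of $K_\infty$, and $\bar K\subset\CI$ the algebraic
closure of $K$. We write $\TT$ for the ring of power series in $t$ over $\CI$ whose
coefficients tend to $0$, and $\EE\subset\TT$ for the ring of everywhere convergent series
with coefficients in a finite extension of $K_\infty$. The twist $\tau$ raises the
coefficients of a series to the $q$-th power, and $\sigma=\tau^{-1}$.
We call a pair of $n\times n$ matrices $(\Phi,\Psi)$ \emph{admissible} if
\[
\Phi\in\Mat_{n\times n}(\bar K[t]),\qquad
\Psi\in\GL_n(\TT)\cap\Mat_{n\times n}(\EE),\qquad
\sigma(\Psi)=\Psi\Phi,
\]
and $\det\Phi\in\bar K^\times\cdot(t-\theta)^s$ for some $s\geq1$. The next result
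explains the interest in such pairs. We will not use it.

\begin{thm}[{Papanikolas, see the proof of \cite[Thm.~5.2.2]{Pa}}]
For an admissible pair $(\Phi,\Psi)$, the extensions $\bar K(\Psi(\theta))/\bar K$ and
$\bar K(t)(\Psi)/\bar K(t)$ have the same transcendence degree.
\end{thm}

Maurischat \cite{Ma} showed how to reach all coordinates of the periods with admissible
pairs; see \cite{MN} for a recent use of this method. His statement involves the
hyperderivatives $\hde{k}(\sum_\nu x_\nu t^\nu)=\sum_\nu\binom{\nu}{k}x_\nu t^{\nu-k}$ and
the \emph{prolongations} \cite{Ma18} of a square matrix $X$ of power series,
\[
\rho_{[l]}(X)=\begin{pmatrix}
X&\hde{1}X&\cdots&\hde{l}X\\
&X&\ddots&\vdots\\
&&\ddots&\hde{1}X\\
0&&&X
\end{pmatrix}\qquad(l\geq0).
\]

\begin{mainthm}[{Maurischat; see Prop.~\ref{prop:admissible} and Thm.~\ref{thm:values}}]
Let $E$ be a uniformizable abelian $t$-module over $K$, with dimension $d$, rank $r$ and
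period lattice $\Lambda$. Let $\vm=(m_1,\ldots,m_r)^\tr$ be a $K[t]$-basis of its
$t$-motive, write $\tau\vm=\Theta\vm$, and let $\Upsilon\in\GL_r(\TT)$ be a rigid analytic
trivialization, i.e.\ $\tau(\Upsilon\vm)=\Upsilon\vm$. For $B\in\GL_r(K[t])$ put
\[
\tilde\Theta=B\Theta\sigma(B)^{-1}\qquad\text{and}\qquad R=\tau(\Upsilon)B^{-1}.
\]
\begin{enumerate}
\item For every $B$, the pairs $(\tilde\Theta,R)$ and
$(\rho_{[d-1]}(\tilde\Theta),\rho_{[d-1]}(R))$ are admissible.
\item For a suitable $B$ and suitable coordinates $E\cong\GG_a^d$, there is a basis of
$\Lambda$ all of whose coordinates are values at $t=\theta$ of entries of
$\rho_{[d-1]}(R^{-1})=\rho_{[d-1]}(R)^{-1}$.
\end{enumerate}
\end{mainthm}

Our proof rests on the two equalities
\begin{equation}\label{eq:outline}
\Upsilon^{-1}\;=\;\vm\bigl(\exp((t-D)^{-1}L)\bigr)\;=\;\rd\vm\cdot(t-D)^{-1}L+W .
\end{equation}
Here $D$ is the action of $t$ on $\Lie(E)$, the columns of $L$ are a basis of $\Lambda$,
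$\rd\vm$ is the linear part of $\vm$, and $W$ converges for $\betr t<\betr\theta^q$.
The first equality comes from a division by $t-D$ (Prop.~\ref{prop:columns}). The second
replaces $\vm\circ\exp$ by its linear part (Lemma~\ref{lem:linear}). If $B$ is taken from
the Smith normal form of $\Theta$, then multiplying \eqref{eq:outline} by $B\Theta$ gives
the required Taylor coefficients of $R^{-1}$ at $\theta$. From the theory of $t$-modules we
use only the existence of the exponential.

\medskip

The closest earlier argument is the original one in \cite{Ma}. It identifies $\Lambda$ with
a module of special functions by means of compatible logarithms of torsion points
(Thm.~3.6 there), and identifies that module with a dual of the $t$-motive (Thm.~3.9). It
then expands all twists of $(t-D)^{-1}$ at $\theta$ to recover the periods as residues
(Prop.~3.8). Finally it rewrites the coordinate functions in terms of $\vm$ and converts the
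residues into hyperderivatives (Prop.~5.3 to Lemma~5.6), using \cite[Prop.~3.1.3]{ABP} to
exclude a pole of $R^{-1}$.

We keep from \cite{Ma} the correspondence between periods and columns of $\Upsilon^{-1}$,
the choice of $B$ by elementary divisors, and the formal identities in part~1. The
correspondence gets a shorter proof, because for uniformizable $E$ the exponential is onto
$\TT^d$. The main saving is that the whole passage through residues is replaced by one
estimate. It is applied to a basis of the $t$-motive, not to the coordinate functions, and
so it computes the entries of $R^{-1}$ themselves, their regularity at $\theta$ included.
It also avoids a difficulty in the choice of coordinates (Remark~\ref{rem:coordinates}).

Gazda and Maurischat extended the approach by special functions to general coefficient
rings \cite{GM1}, and developed the meromorphic continuation and the residues in \cite{GM2};
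see also \cite{Fe,Ga}. A second route, worked out by Namoijam and Papanikolas \cite{NP},
also expresses periods by Taylor coefficients. It relies on Anderson's exponentiation
theorem for dual $t$-motives, and on the comparison of motive and dual motive by Hartl and
Juschka \cite{HJ}.

The series $\exp((t-D)^{-1}\lambda)$ are, up to sign, Anderson's generating functions
\cite[\S3]{An}. Their behaviour at $\theta$ is classical for Drinfeld modules
\cite[\S4.2]{Pe}. Writing them with the exponential acting on $\TT$, and lifting torsion
elements through that map, are ideas used in rank one by Angl\`es, Pellarin and Tavares
Ribeiro \cite{AP,APT}.

\section{Generalities}

\subsection{Rings and operators}

Vectors carry the maximum norm. A continuous $\FF_q$-linear map $\CI^a\to\CI^b$, applied to
each coefficient, gives an $\FF_q[t]$-linear map $\TT^a\to\TT^b$, which we denote by the
same symbol. The twist $\tau$ is an example, and its ring of invariants in $\TT$ is
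$\FF_q[t]$.

The operators $\hde k$ commute with $\sigma$ and preserve $\bar K[t]$, $\TT$ and $\EE$. By
the Leibniz rule $\hde k(fg)=\sum_{i+j=k}\hde i(f)\hde j(g)$, each $\rho_{[l]}$ is a ring
homomorphism. If a series $f$ converges at $\theta$, then $(\hde kf)(\theta)$ is the
coefficient of $(t-\theta)^k$ in its Taylor expansion at $\theta$.

\subsection{The $t$-module and its exponential}

From now on, $E$, $\vm$, $\Theta$ and $\Upsilon$ are as in the Main Theorem. We identify
$E$ with $\GG_a^d$ by arbitrary coordinates $\kappa_1,\ldots,\kappa_d$ over $K$. Then $t$
acts on $E$ by a matrix $\phi_t$ over the twisted polynomial ring $K\{\tau\}$, whose
constant term is $D=\theta+N$ with $N^d=0$. The exponential is the everywhere convergent
series $\exp=1+\sum_{j\geq1}Q_j\tau^j$ with $Q_j\in\Mat_{d\times d}(K)$ and
\[
\exp\circ D=\phi_t\circ\exp
\]
(see \cite[Thm.~3]{An}). Its kernel $\Lambda\subset\CI^d$ is an $\FF_q[t]$-module on which
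$t$ acts by $D$. Uniformizability means that $\exp:\CI^d\to\CI^d$ is onto.

Fix a ball $U\subset\CI^d$ around $0$ on which the additive map $\psi=1-\exp$ satisfies
$\norm{\psi(x)}\leq\norm x/2$. Then $\exp$ maps $U$ isometrically onto itself, with inverse
$\sum_{k\geq0}\psi^k$.

\begin{lem}\label{lem:onto}
The map $\exp:\TT^d\to\TT^d$ is onto. Its kernel is the set $\Lambda[t]$ of polynomials
with coefficients in $\Lambda$.
\end{lem}

\begin{proof}
Almost all coefficients of an element of $\TT^d$ lie in $U$. Lift these within $U$, and
the others arbitrarily. The second claim follows from $\Lambda\cap U=0$.
\end{proof}

\subsection{The $t$-motive}

The $t$-motive $\mot=\bigoplus_iK\{\tau\}\kappa_i$ consists of the $\FF_q$-linear morphisms
$E\to\GG_a$ over $K$, and $t$ acts by $tm=m\circ\phi_t$. The condition on $\Upsilon$ reads
\begin{equation}\label{eq:rat}
\Upsilon=\tau(\Upsilon)\Theta .
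\end{equation}
For $m\in\mot$, let $\rd m\in K^{1\times d}$ be its linear part, so that
$\rd((t-\theta)m)=\rd m\,N$. By the Smith normal form, there are $B,C\in\GL_r(K[t])$ with
\begin{equation}\label{eq:smith}
B\Theta=\Delta C,
\end{equation}
where $\Delta$ is diagonal and its nonzero entries are monic. We put
$\vn=(n_1,\ldots,n_r)^\tr=C\vm$, which is again a $K[t]$-basis of $\mot$.

\begin{lem}\label{lem:smith}
One has $\Delta=\diag((t-\theta)^{\alpha_1},\ldots,(t-\theta)^{\alpha_r})$ with
$\alpha_i\geq0$ and $\sum_i\alpha_i=d$. Moreover $\rd n_i\,N^{\alpha_i}=0$, and the linear
forms
\[
z_{i,k}=\rd n_i\,N^{\alpha_i-1-k}\qquad(1\leq i\leq r,\ 0\leq k<\alpha_i)
\]
are a basis of $K^{1\times d}$.
\end{lem}

\begin{proof}
The map $\rd:\mot\to K^{1\times d}$ is onto, and its kernel is the $K$-span of $\tau\mot$.
This is the $K[t]$-span of the entries of $\tau\vm$, or equally of $B\tau\vm=\Delta\vn$.
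Hence $\bigoplus_iK[t]/(\Delta_{ii})\cong K^{1\times d}$, where the $i$-th generator
corresponds to $\rd n_i$, and $t-\theta$ to right multiplication by $N$. As $N$ is
nilpotent, all claims follow.
\end{proof}

\section{The period lattice and the columns of
\texorpdfstring{$\Upsilon^{-1}$}{the inverse trivialization}}

Since $\det(t-D)=(t-\theta)^d$ is a unit of $\TT$, we may define for $\lambda\in\CI^d$
\begin{equation}\label{eq:g}
g_\lambda=(t-D)^{-1}\lambda=-\sum_{\nu\geq0}D^{-\nu-1}\lambda\,t^\nu
=\sum_{k=0}^{d-1}\frac{N^k\lambda}{(t-\theta)^{k+1}}\ \in\TT^d .
\end{equation}
If $\lambda\in\Lambda$, then $h=\exp(g_\lambda)$ satisfies
$th-\phi_t(h)=\exp((t-D)g_\lambda)=\exp(\lambda)=0$. Therefore
$(tm)(h)=m(\phi_t(h))=t\,m(h)$ for all $m\in\mot$, and so
\begin{equation}\label{eq:evaluation}
\mot\to\TT,\quad m\mapsto m(\exp g_\lambda),\quad
\text{is $K[t]$-linear and commutes with $\tau$.}
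\end{equation}

\begin{prop}\label{prop:columns}
There is an $\FF_q[t]$-basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$ such that the $j$-th
column of $\Upsilon^{-1}$ is $\vm(\exp g_{\lambda_j})$.
\end{prop}

\begin{proof}
Let $S=\{f\in\TT^r\mid\tau(f)=\Theta f\}$. By \eqref{eq:rat}, a vector $f$ lies in $S$ if
and only if $\tau$ fixes $\Upsilon f$. So the columns of $\Upsilon^{-1}$ are an
$\FF_q[t]$-basis of $S$, and it suffices to show that $\lambda\mapsto\vm(\exp g_\lambda)$
is an isomorphism $\Lambda\to S$.

This map has values in $S$ by \eqref{eq:evaluation}. It is $\FF_q[t]$-linear because
$\exp g_{D\lambda}=\phi_t(\exp g_\lambda)=t\exp g_\lambda$. If $\lambda$ is in its kernel,
then by \eqref{eq:evaluation} all $\kappa_i$ vanish at $\exp g_\lambda$. So $g_\lambda$ is
a polynomial by Lemma~\ref{lem:onto}, and $\lambda=0$ by \eqref{eq:g}.

For surjectivity, let $f\in S$, and let $\mu:\mot\to\TT$ be the $K[t]$-linear map with
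$\mu(\vm)=f$. It commutes with $\tau$, because $\mu(\tau\vm)=\Theta f=\tau(f)$. As the
$\kappa_i$ generate $\mot$ over $K\{\tau\}$, the map $\mu$ is evaluation at
$h=(\mu(\kappa_i))_i\in\TT^d$. The equations $\mu(t\kappa_i)=t\mu(\kappa_i)$ then say that
$\phi_t(h)=th$. By Lemma~\ref{lem:onto} we can write $h=\exp g$ with $g\in\TT^d$. Then
$\exp((t-D)g)=0$, so $(t-D)g\in\Lambda[t]$. Since $D\Lambda\subset\Lambda$, division with
remainder gives
\[
(t-D)g=(t-D)p+\lambda\qquad\text{with }p\in\Lambda[t],\ \lambda\in\Lambda .
\]
Thus $g=p+g_\lambda$ and $h=\exp g_\lambda$, whence $f=\vm(h)=\vm(\exp g_\lambda)$.
\end{proof}

\begin{lem}\label{lem:linear}
For $m\in\mot$ and $\lambda\in\Lambda$, the series $m(\exp g_\lambda)-\rd m\,g_\lambda$
converges for $\betr t<\betr\theta^q$.
\end{lem}

\begin{proof}
The map $m\circ\exp$ is an everywhere convergent series in $\tau$ with constant term
$\rd m$, so $m(\exp x)-\rd m\,x=O(\norm x^q)$ as $x\to0$. By the last expression in
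\eqref{eq:g}, the $\nu$-th coefficient of $g_\lambda$ is $O(\betr\theta^{-\nu})$. Hence the
$\nu$-th coefficient of the series in question is $O(\betr\theta^{-q\nu})$.
\end{proof}

\begin{rem}
In \cite[Thm.~3.6]{Ma} it is shown for an arbitrary $t$-module that every $h\in\TT^d$ with
$\phi_t(h)=th$ equals $\exp g_\lambda$ for a period $\lambda$. The Main Theorem does not
need this generality, but the same division gives it. Lifting only the coefficients in $U$,
write $h=\exp g+u$ with a polynomial $u$. Then $\exp((t-D)g)=\phi_t(u)-tu$ is a polynomial,
hence so is $(t-D)g$. After dividing by $t-D$ and moving the exponential of the quotient
into $u$, we have $g=g_\lambda$ with $\lambda\in\CI^d$. Now $\phi_t(u)-tu=\exp\lambda$ is
constant. Comparing degrees gives $u=0$, and so $\lambda\in\Lambda$. Working modulo
polynomials is the point of view of \cite[\S3]{Ga}, where it is traced back to Sinha; the
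degree argument also appears in \cite[\S2.1]{Ga}.
\end{rem}

\section{The matrix whose values give the periods}

We now prove the two parts of the Main Theorem. Neither proof depends on the other.

\begin{prop}\label{prop:admissible}
For every $B\in\GL_r(K[t])$ and every $l\geq0$, the pair
$(\rho_{[l]}(\tilde\Theta),\rho_{[l]}(R))$ is admissible.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smith}, $\det\rho_{[l]}(\tilde\Theta)=(\det\tilde\Theta)^{l+1}$ lies in
$\bar K^\times\cdot(t-\theta)^{d(l+1)}$. We have $R\in\GL_r(\TT)$, and
$\sigma(R)=\Upsilon\sigma(B)^{-1}=R\tilde\Theta$ by \eqref{eq:rat}. Both properties pass to
the prolongations, as $\rho_{[l]}$ is a ring homomorphism commuting with $\sigma$.

It remains to see that $\Upsilon$ has entries in $\EE$. This is a case of
\cite[Prop.~3.1.3]{ABP}, but it also follows from the previous section. By
Prop.~\ref{prop:columns} and Lemma~\ref{lem:linear}, $\Upsilon^{-1}$ converges for
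$\betr t<\betr\theta$. Its determinant has no zero on the closed unit disc, hence none on a
slightly larger disc. So $\Upsilon$ has radius of convergence $\varrho>1$. That of
$\tau(\Upsilon)$ is $\varrho^q$, so \eqref{eq:rat} gives $\varrho\geq\varrho^q$, i.e.\
$\varrho=\infty$.

Next, choose $\nu$ with $D^{-\nu}\lambda_j\in U$ for all $j$. The points
$\exp(D^{-\nu}\lambda_j)$ are zeros of $\phi_t^\nu$, a polynomial map over $K$ with
invertible Jacobian $D^\nu$. So they are defined over a finite extension $F$ of $K_\infty$.
As $F$ is complete, applying $\sum_k\psi^k$ shows that $\lambda_j\in F^d$. By
Prop.~\ref{prop:columns}, the coefficients of $\Upsilon^{-1}$, and hence those of
$\Upsilon$, lie in $F$.
\end{proof}

The forms $z_{i,k}$ of Lemma~\ref{lem:smith} arise from $\kappa_1,\ldots,\kappa_d$ by a
matrix in $\GL_d(K)$, so they are a coordinate system of $E$. Being linear, they are also
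the induced coordinates on $\Lie(E)$.

\begin{thm}\label{thm:values}
Let $B$ be as in \eqref{eq:smith}, let $R=\tau(\Upsilon)B^{-1}$, and let
$\lambda_1,\ldots,\lambda_r$ be the basis of $\Lambda$ from Prop.~\ref{prop:columns}. Then
$R^{-1}$ converges for $\betr t<\betr\theta^q$, and
\[
z_{i,k}(\lambda_j)=\bigl(\hde kR^{-1}\bigr)_{ij}\big|_{t=\theta}
\qquad(1\leq i,j\leq r,\ 0\leq k<\alpha_i).
\]
This is the value at $t=\theta$ of the entry $(i,kr+j)$ of
$\rho_{[d-1]}(R^{-1})=\rho_{[d-1]}(R)^{-1}$.
\end{thm}

\begin{proof}
By \eqref{eq:rat} and \eqref{eq:smith},
$R^{-1}=B\Theta\Upsilon^{-1}=\Delta C\Upsilon^{-1}$. By Prop.~\ref{prop:columns} and
\eqref{eq:evaluation}, the entry $(i,j)$ of $C\Upsilon^{-1}$ is $n_i(\exp g_{\lambda_j})$.
By Lemma~\ref{lem:linear} this equals $\rd n_i\,g_{\lambda_j}+w_{ij}$, where $w_{ij}$
converges for $\betr t<\betr\theta^q$. Inserting \eqref{eq:g} and using
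$\rd n_i\,N^{\alpha_i}=0$, we obtain
\[
(R^{-1})_{ij}=(t-\theta)^{\alpha_i}\bigl(\rd n_i\,g_{\lambda_j}+w_{ij}\bigr)
=\sum_{k=0}^{\alpha_i-1}z_{i,k}(\lambda_j)\,(t-\theta)^k+(t-\theta)^{\alpha_i}w_{ij}.
\]
This proves the convergence and displays the first $\alpha_i$ Taylor coefficients at
$\theta$. The last assertion holds because $k<\alpha_i\leq d$.
\end{proof}

\begin{rem}\label{rem:coordinates}
The proof shows that a $K$-linear change of any given coordinates suffices, and that
$\rho_{[d-1]}$ can be replaced by $\rho_{[\alpha-1]}$, where $\alpha=\max_i\alpha_i$ is the
nilpotency index of $N$.

In \cite[Prop.~5.4]{Ma}, the elements $(t-\theta)^kn_i$ with $0\leq k<\alpha_i$ are
themselves taken as coordinates. They need not be a coordinate system. For a Drinfeld
module of rank $2$ one may have $n_1=1+\tau$, $n_2=\tau$ and $(\alpha_1,\alpha_2)=(1,0)$,
and $1+\tau$ is not an automorphism of $\GG_a$. We use only the linear parts of these
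elements, so the problem does not arise.
\end{rem}

\section{Examples}

In the two standard cases, Theorem~\ref{thm:values} returns the familiar formulas.

\begin{exmp}
Let $\phi_t=\theta+a_1\tau+\dots+a_r\tau^r$ define a Drinfeld module of rank $r$, and take
$m_i=\tau^{i-1}$. The $j$-th column of $\Upsilon^{-1}$ has the form
$(f_j,\tau(f_j),\ldots,\tau^{r-1}(f_j))^\tr$. Let $B$ have first row $(a_1,\ldots,a_r)$,
followed by the first $r-1$ rows of the identity matrix. Then
$B\Theta=\diag(t-\theta,1,\ldots,1)$, so we may take $C=1$. The first row of
$R^{-1}=B\tau(\Upsilon^{-1})$ gives the basis of periods
\[
\lambda_j=\bigl(a_1\tau(f_j)+\dots+a_r\tau^r(f_j)\bigr)\big|_{t=\theta}
\qquad(1\leq j\leq r);
\]
compare \cite[\S4.2]{Pe}.
\end{exmp}

\begin{exmp}
For the $d$-th tensor power of the Carlitz module one has $r=1$, $\Theta=(t-\theta)^d$ and
$\kappa_i=(t-\theta)^{i-1}m_1$. We may take $B=C=1$ and $\Upsilon=\omega^{-d}$, where
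\[
\omega=(-\theta)^{1/(q-1)}\prod_{\nu\geq0}\bigl(1-t/\theta^{q^\nu}\bigr)^{-1}
\]
satisfies $\tau(\omega)=(t-\theta)\omega$. Here $z_{1,k}=\kappa_{d-k}$. So if
$R^{-1}=(t-\theta)^d\omega^d=\sum_{k\geq0}c_k(t-\theta)^k$, then $\Lambda$ is generated by
$(c_{d-1},\ldots,c_1,c_0)^\tr$. Its last coordinate is $\pm\tilde\pi^d$; compare
\cite[\S2.5]{AT}.
\end{exmp}

\end{document}
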